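\documentclass{amsart}

\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\A{{\mathbf A}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\Perm{\mathrm{Perm}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\fchar{\mathrm{char}}
\def\GL{\mathrm{GL}}
\def\Sz{\mathrm{Sz}}
\def\L{\mathrm{L}}
\def\U{\mathrm{U}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\Sp{\mathrm{Sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians and Sylow $2$-subgroups]
{Hyperelliptic jacobians without complex multiplication and Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Zarhin says that in odd characteristic the jacobian of
$y^2=f(x)$ has geometric endomorphism ring $\Z$ when $f$ has degree
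$q+1$, $q^2+1$ or $q^3+1$ and its Galois group contains, respectively,
the simple group $\L_2(q)$ ($q\ge 8$), $\Sz(q)$ or $\U_3(q)$, where $q$
is a power of $2$. We give a short proof that treats the three series
together. It needs no classification of modular representations, no
block theory, no Schur multipliers and no character tables. In their
place we use the rank of one matrix over $\F_2$ and the structure of
$2$-groups with a single involution.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(x)$ be a separable polynomial of degree $n\ge5$ over a field $K$
of characteristic $\ne2$, and let $J(C_f)$ be the jacobian of the curve
$$C_f: y^2=f(x).$$
Zarhin discovered that a large Galois group $\Gal(f)$ forces the ring
$\End(J(C_f))$ of geometric endomorphisms to be $\Z$. He treated the
groups $\Sn$ and $\An$ in characteristic zero \cite{ZarhinMRL} and, for
$n\ge9$, in odd characteristic \cite{ZarhinMMJ}. The main theorem of
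\cite{ZarhinSt} gives the same conclusion in odd characteristic for the
doubly transitive groups $\L_2(2^m)=\PSL_2(\F_{2^m})$, $\Sz(2^{2m+1})$
and $\U_3(2^m)=\PSU_3(\F_{2^m})$.

The proof of that theorem is spread over three papers and has two
parts. First, the Galois module of points of order $2$ is shown to be
{\sl very simple} \cite{ZarhinTexel,ZarhinPAMS}. This is done series by
series, using the list of all irreducible representations in
characteristic $2$, trace computations and, for $\U_3(4)$, a Brauer
character table. It follows that $\End(J(C_f))=\Z$ unless $J(C_f)$ is
supersingular. Second, supersingularity is excluded in \cite{ZarhinSt}
by means of the Schur multipliers of the groups, the theory of blocks
of defect zero and, for $\Sz(8)$, the Atlas. For related methods see
\cite{ZarhinP} (characteristic zero, via the Feit--Tits theorem) and
\cite{ZarhinNS} (supersingular jacobians, via rational group algebras).

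Our purpose is to prove both parts by elementary arguments. They come
from one observation: a root $b$ of $f$ gives a point $v_b$ of order
$2$, and the Weil pairing of $v_a$ and $v_b$ is nontrivial exactly when
$a\ne b$.
\begin{itemize}
\item A tensor decomposition of the module of points of order $2$
expresses this pairing matrix as an entrywise product of two matrices
with constant diagonal. Over $\F_2$ one factor must be the matrix
itself, which has rank $n-1$. So the decomposition is trivial.
\item A symplectic involution of the Tate module sends every vector to
an orthogonal one, so it cannot move a root of $f$. In the
supersingular case this forces the Sylow $2$-subgroups of our group to
be cyclic or dihedral, and they are neither.
\end{itemize}

\begin{rem}
The framework is Zarhin's. Very simple modules, their use for
endomorphism rings and the Clifford-type reduction to tensor products
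come from \cite{ZarhinMRL,ZarhinTexel}; see also \cite{ZarhinVery}. The
reduction of the supersingular case to an extension of $\Gal(f)$ by a
subgroup of $\{\pm1\}$ is in \cite[\S5]{ZarhinSt}. We reprove all that
we need of this. Proving irreducibility by means of the fixed vector of
a Sylow subgroup is a standard device for Steinberg modules. The
orthogonality property of symplectic involutions is also well known,
and obstructions to lifting permutation groups from $\Sp_{2g}(\F_2)$ to
$\Sp_{2g}(\Z_2)$ were studied, for full symmetric groups, by Yelton
\cite{Yelton}. What appears to be new is the rank argument and the
exclusion of supersingularity through the Sylow $2$-subgroup.
\end{rem}

\section{Main result}
\label{mainr}

From now on $K$ is a field with $\fchar(K)\ne2$, $K_a$ is an algebraic
closure of $K$, and $\Gal(K)=\Aut(K_a/K)$. For an abelian variety $X$
over $K$, the ring of its $K_a$-endomorphisms is denoted by $\End(X)$,
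and the kernel of multiplication by $2$ in $X(K_a)$ by $X_2$.

\begin{thm}[Zarhin]
\label{main}
Let $f(x)\in K[x]$ be separable of degree $n$. Suppose that $\Gal(f)$
has a subgroup $G$ of one of the following types:
\begin{enumerate}
\item[(i)] $G\cong\L_2(2^m)$ and $n=2^m+1$, with $m\ge3$;
\item[(ii)] $G\cong\Sz(2^{2m+1})$ and $n=2^{2(2m+1)}+1$, with $m\ge1$;
\item[(iii)] $G\cong\U_3(2^m)$ and $n=2^{3m}+1$, with $m\ge2$.
\end{enumerate}
Then $\End(J(C_f))=\Z$.
\end{thm}

For $\fchar(K)>2$ this is \cite[Theorem 2.1]{ZarhinSt}. Our proof does
not distinguish between odd characteristic and characteristic zero.

\begin{rem}
\label{red}
The ring $\End(J(C_f))$ is unaffected by algebraic extensions of $K$.
Passing to the fixed field of $G$ in the splitting field of $f$, we get
$\Gal(f)=G$. Now adjoin all $2$-power roots of unity. This extension is
abelian and $G$ is perfect, so the Galois group of $f$ is still $G$.
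\end{rem}

We will deduce Theorem \ref{main} from a statement that mentions no
particular group. The Klein four-group is counted as dihedral.

\begin{thm}
\label{main2}
Suppose that $K$ contains all $2$-power roots of unity. Let
$f(x)\in K[x]$ be separable of degree $n\ge5$, let $B$ be its set of
roots, and let $U$ be a Sylow $2$-subgroup of $G=\Gal(f)$. Assume that
\begin{enumerate}
\item[(a)] every proper subgroup of $G$ has index at least $n$;
\item[(b)] $U$ fixes a point $b\in B$ and is transitive on
$B\setminus\{b\}$;
\item[(c)] $U$ is neither cyclic nor dihedral.
\end{enumerate}
Then $\End(J(C_f))=\Z$.
\end{thm}

\begin{ex}
Condition (c) cannot be dropped. The group $\L_2(4)\cong\A_5$, acting
on five points, satisfies (a) and (b), but $U$ is a four-group. If $k$
is algebraically closed of characteristic $3$, then $f=x^5-zx^3+1$ has
Galois group $\A_5$ over $k(z)$ and $J(C_f)$ is supersingular
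\cite[\S6]{ZarhinNS}.
\end{ex}

Both theorems are proved in Section \ref{pmain}.

\section{Permutation groups and very simple modules}
\label{permute}

Let $B$ be a set of $n\ge5$ elements and $G$ a subgroup of its
permutation group $\Perm(B)$. Conditions (a), (b), (c) of Theorem
\ref{main2} make sense for any such $G$.

\begin{rem}
\label{double}
Suppose (a) and (b) hold. By (a), a $G$-orbit with more than one point
is all of $B$. By (b), such an orbit exists, and $G$ is then doubly
transitive. Also $n-1$ is the length of a $U$-orbit, hence a power of
$2$, so $n$ is odd.
\end{rem}

We use the following classical facts about the pairs $(G,n)$ in Theorem
\ref{main}, and no others.
\begin{enumerate}
\item[(F1)] The group $G$ is simple non-abelian. It acts transitively
on a set $\Omega$ of $n$ points (the projective line, the Suzuki ovoid,
the set of isotropic lines). A Sylow $2$-subgroup $U$ of $G$ is normal
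in the stabilizer $G_\omega$ of a point $\omega$ and is simply
transitive on $\Omega\setminus\{\omega\}$. The exponent of $U$ is $2$
in case (i) and $4$ in cases (ii), (iii). See
\cite[Kap.~II, \S\S6, 8, 10]{Huppert} and \cite{Suzuki}.
\item[(F2)] The least index of a proper subgroup of $G$ is $n$. See
\cite[Table 5.2.A]{KL} for (i), (iii), and the list of subgroups in
\cite[Theorem 9]{Suzuki} for (ii).
\end{enumerate}

\begin{lem}
\label{groups}
If $G\subset\Perm(B)$ and $(G,n)$ is of type {\rm(i)}, {\rm(ii)} or
{\rm(iii)}, then {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\end{lem}

\begin{proof}
Condition (a) is (F2), and it makes $G$ transitive on $B$. As $n$ is
odd, $U$ fixes some $b\in B$. The stabilizer $G_b$ contains $U$, so it
either fixes $\omega$ or is transitive on $\Omega$. In the second case
$G=G_bG_\omega$, so $G_b$ contains all conjugates of $U$, which is
impossible for a proper subgroup of a simple group. Hence
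$G_b\subset G_\omega$. Both have index $n$, so they are equal and the
$G$-sets $B$ and $\Omega$ are isomorphic. This gives (b).

The order of a cyclic or dihedral group is at most twice its exponent.
But $U$ has order $\ge8$ and exponent $2$, or order $\ge64$ and
exponent $4$. This gives (c).
\end{proof}

For odd $n$, let $Q_B$ be the $G$-module of functions $B\to\F_2$ whose
values sum to zero; it has dimension $n-1$. For $a\in B$, let
$v_a\in Q_B$ be the characteristic function of $B\setminus\{a\}$, and
let $\varepsilon_a:Q_B\to\F_2$ be evaluation at $a$. The group $G$
permutes the $v_a$, and the $\varepsilon_a$, as it permutes $B$. The
$v_a$ span $Q_B$, because $v_a+v_c$ is the characteristic function of
$\{a,c\}$ for $a\ne c$. Their sum is zero, so any $n-1$ of them form a
basis. The matrix
\begin{equation}
\label{M}
M=(\varepsilon_a(v_c))_{a,c\in B},\qquad
\varepsilon_a(v_c)=\begin{cases}0,& a=c,\\ 1,& a\ne c,\end{cases}
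\end{equation}
has the $v_c$ as its columns, so its rank is $n-1$.

\begin{defn}[\cite{ZarhinTexel}]
An $\F_2[G]$-module $V$ is {\sl very simple} if $\F_2$ and
$\End_{\F_2}(V)$ are the only unital subalgebras of $\End_{\F_2}(V)$
that are stable under conjugation by $G$.
\end{defn}

\begin{thm}
\label{very}
If $G\subset\Perm(B)$ satisfies {\rm(a)} and {\rm(b)}, then $Q_B$ is
very simple.
\end{thm}

\begin{proof}
Recall that a finite $2$-group fixes a nonzero vector in each of its
nonzero modules over $\F_2$. By (b), $U$ permutes the basis
$\{v_c\}_{c\ne b}$ of $Q_B$ transitively. Therefore
\begin{equation}
\label{fixed}
\text{the only nonzero $U$-invariants in $Q_B$ and $Q_B^*$ are $v_b$
and $\varepsilon_b$.}
\end{equation}

{\bf Step 1.} {\sl The module $Q_B$ is simple and $\End_G(Q_B)=\F_2$.}
By \eqref{fixed}, every nonzero submodule contains $v_b$, and every
$G$-endomorphism sends $v_b$ to $0$ or $v_b$. Both claims follow, since
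$G$ is transitive and so $v_b$ generates $Q_B$.

Now let $R\subset\End_{\F_2}(Q_B)$ be a $G$-stable unital subalgebra.

{\bf Step 2.} {\sl There are $\F_2[G]$-modules $W,W'$ with
$Q_B=W\otimes W'$ and $R=\End_{\F_2}(W)\otimes1$.}
The radical $N$ of $R$ is nilpotent and $G$-stable. So $NQ_B$ is a
proper submodule, hence zero, and $R$ is semisimple. Its center $E$ is
a product of finite fields acting faithfully on $Q_B$, so
$\dim E\le n-1$. There are $\dim E$ algebra homomorphisms
$E\to\overline{\F}_2$, and they separate the elements of $E$. The group
$G$ permutes them, and by (a) it fixes each one. Thus $E$ commutes with
$G$, and $E=\F_2$ by Step 1.

By Wedderburn's theorems $R$ is a matrix algebra over $\F_2$. So
$Q_B=W\otimes W'$ as a vector space, with $R=\End_{\F_2}(W)\otimes1$.
By the Skolem--Noether theorem, each $s\in G$ acts on $R$ as
conjugation by some $s_1\otimes1$. Then $(s_1\otimes1)^{-1}s$
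centralizes $R$, so $s=s_1\otimes s_2$ with $s_2\in\GL(W')$. Since
$\F_2^*=\{1\}$, the factors $s_1,s_2$ are unique. Hence they are
multiplicative in $s$ and make $W,W'$ into $G$-modules.

{\bf Step 3.} {\sl One of $W,W'$ has dimension $1$.}
Choose nonzero $U$-invariant vectors $w\in W$, $w'\in W'$ and nonzero
$U$-invariant linear forms $\lambda$ on $W$, $\lambda'$ on $W'$. By
\eqref{fixed},
$$w\otimes w'=v_b,\qquad \lambda\otimes\lambda'=\varepsilon_b.$$
So $\lambda(w)\lambda'(w')=\varepsilon_b(v_b)=0$. The claim is
symmetric in $W$ and $W'$, and we may assume that $\lambda(w)=0$.

For each $a\in B$ pick an element of $G$ taking $b$ to $a$, and let
$w_a,w'_a,\lambda_a,\lambda'_a$ be the images of
$w,w',\lambda,\lambda'$ under it. Then $\lambda_a(w_a)=\lambda(w)=0$.
For $a\ne c$,
$$\lambda_a(w_c)\,\lambda'_a(w'_c)=\varepsilon_a(v_c)=1,$$
and in $\F_2$ this forces $\lambda_a(w_c)=1$. Hence the matrix
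$(\lambda_a(w_c))$ is the matrix $M$ of \eqref{M}, and
$$\dim W\ge\operatorname{rank}M=n-1=\dim W\cdot\dim W'.$$
This proves the claim.

By Steps 2 and 3, $R$ is either $\F_2$ or $\End_{\F_2}(Q_B)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}
\label{pmain}

The remaining ingredient is the following lemma, whose proof occupies
Section \ref{av}.

\begin{lem}
\label{sylow}
Suppose that $K$ contains all $2$-power roots of unity, and that
$\Gal(K)$ acts on a set $B$ of odd cardinality $n\ge5$ with doubly
transitive image $G\subset\Perm(B)$. Let $X$ be a principally polarized
abelian variety over $K$ with $X_2\cong Q_B$ as Galois modules. If
$Q_B$ is very simple and $\End(X)\ne\Z$, then the Sylow $2$-subgroups
of $G$ are cyclic or dihedral.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main2}]
By Remark \ref{double}, $n$ is odd and $G$ is doubly transitive. The
jacobian $X=J(C_f)$ is principally polarized over $K$. The group $X_2$
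is the $\F_2$-space spanned by the classes of the divisors
$(a,0)-(\infty)$, $a\in B$, with the single relation that their sum is
zero \cite[Ch.~IIIa, \S2]{Tata}. Sending these classes to the $v_a$
gives an isomorphism of Galois modules $X_2\cong Q_B$. By Theorem
\ref{very}, $Q_B$ is very simple. Lemma \ref{sylow} and (c) now give
$\End(X)=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{red} we may assume that $\Gal(f)=G$ and that $K$
contains all $2$-power roots of unity. By Lemma \ref{groups}, Theorem
\ref{main2} applies.
\end{proof}

\section{Abelian varieties and symplectic involutions}
\label{av}

In this section we prove Lemma \ref{sylow}. Let $T$ be the $2$-adic
Tate module of $X$. It is a free $\Z_2$-module with $T/2T=X_2=Q_B$. Let
$H$ be the image of $\Gal(K)$ in $\Aut_{\Z_2}(T)$. Since $G$ acts
faithfully on $Q_B$, reduction modulo $2$ gives an exact sequence
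$$1\to Z\to H\to G\to1,\qquad Z=H\cap(1+2\End_{\Z_2}(T)).$$
The principal polarization defines a perfect alternating pairing
$$e:T\times T\to\Z_2(1)\cong\Z_2$$
\cite[\S20]{MumfordAV}. It is $H$-invariant, because $\Gal(K)$ acts
trivially on $\Z_2(1)$.

{\bf Step 1.} {\sl The group $H$ is finite.}
The additive group $\End(X)$ is free of finite rank, and an
endomorphism that kills $X_2$ is divisible by $2$
\cite[\S19]{MumfordAV}. So $\End(X)/2\End(X)$ is a subalgebra of
$\End_{\F_2}(X_2)$. It is $G$-stable because $X$ is defined over $K$,
and its dimension exceeds $1$ because $\End(X)\ne\Z$. By very
simplicity it is all of $\End_{\F_2}(X_2)$. By Nakayama's lemma,
$\End(X)$ spans $\End_{\Z_2}(T)$ over $\Z_2$.

All endomorphisms of $X$ are defined over one finite extension of $K$.
Hence a subgroup of finite index in $H$ commutes with $\End(X)$, and so
consists of scalars. The only scalars preserving $e$ are $\pm1$.

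{\bf Step 2.} {\sl We have $Z\subset\{\pm1\}$.}
Write $z\in Z$ as $1-2p_z$ with $p_z\in\End_{\Z_2}(T)$. Then
$$z^2=1+4(p_z^2-p_z).$$
By Minkowski's lemma the group $1+4\End_{\Z_2}(T)$ is torsion-free. So
$z^2=1$ and $p_z^2=p_z$. In particular $Z$ is abelian, and the $p_z$
are commuting idempotents, permuted by $H$ under conjugation. Their
reductions generate a commutative $G$-stable unital subalgebra of
$\End_{\F_2}(X_2)$, which by very simplicity is $\F_2$. Thus $p_z$ or
$1-p_z$ is an idempotent divisible by $2$, and is therefore zero. This
means that $z=\pm1$.

{\bf Step 3.} {\sl Every involution of $H$ lies in $Z$.}
Let $\bar e$ be the reduction of $e$ modulo $2$; it is a nonzero
$G$-invariant alternating form on $Q_B$. By double transitivity,
$\bar e(v_a,v_c)$ takes the same value on all pairs $a\ne c$. The $v_a$
span $Q_B$, so this value is not zero:
\begin{equation}
\label{weil}
\bar e(v_a,v_c)=1\quad\text{whenever } a\ne c.
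\end{equation}
Let $h\in H$ satisfy $h^2=1$. For every $x\in T$,
$$e(x,hx)=e(hx,h^2x)=e(hx,x)=-e(x,hx),$$
so $e(x,hx)=0$ in $\Z_2$. If $s$ is the image of $h$ in $G$, reduction
modulo $2$ gives $\bar e(v_a,v_{s(a)})=0$ for all $a\in B$. By
\eqref{weil}, $s$ fixes every $a$, that is, $h\in Z$.

{\bf Step 4.} {\sl Conclusion.}
Let $P$ be a Sylow $2$-subgroup of $H$. It contains $Z$, and $P/Z$ is a
Sylow $2$-subgroup of $G$. By Steps 2 and 3, $P$ has at most one
involution. A finite $2$-group with this property is cyclic or
generalized quaternion \cite[Kap.~III, Satz 8.2]{Huppert}. In the first
case $P/Z$ is cyclic. In the second case Steps 2 and 3 show that $Z$ is
the unique subgroup of order $2$ in $P$, so $P/Z$ is dihedral. Lemma
\ref{sylow} is proved. \qed

\section{A complement}

Lemma \ref{sylow} does not require $n-1$ to be a power of $2$, so it
applies to other groups for which very simplicity is known.

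\begin{ex}
Let $n\ge9$ be odd and suppose that $\Gal(f)$ contains $\An$. The
$\An$-module $Q_B$ is very simple \cite[Theorem 4.1]{ZarhinMRL}. The
group $\An$ contains $(\Z/2\Z)^4$, so its Sylow $2$-subgroups are
neither cyclic nor dihedral. The reduction of Remark \ref{red} and
Lemma \ref{sylow} give $\End(J(C_f))=\Z$ in every characteristic
$\ne2$. This recovers the odd degree case of the result of
\cite{ZarhinMMJ} quoted in the Introduction.
\end{ex}

\end{document}
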